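\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\let\eps\varepsilon
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\bx}{{\boldsymbol x}}
\begin{document}

\title{A uniform determinantal criterion for irrationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the linear forms $r_n=a_n\xi-b_n$ be the moments of a positive measure with infinite support, of size $O(\eps^n)$ and with nested denominators of size $O(\Delta^n)$. The irrationality of $\xi$ is known to follow from $\eps\Delta<1$ and, by a theorem of Zudilin, from $\eps\Delta^{3/2}<4$. We prove that it follows from $\eps\Delta<1.478$, however large $\Delta$ is. Outside one explicit class of three-term recurrences we raise the constant to $e^{18/5}/(12\sqrt3)=1.7608\ldots$, and we show that this value cannot be increased.
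\end{abstract}

\maketitle

\section{Irrationality criteria}
\label{s:irr}

Consider a real number $\xi$ and linear forms $r_n=a_n\xi-b_n$ with rational coefficients, subject to the following conditions for $n=0,1,2,\dots$:
\begin{itemize}
\item[(a)] $0<r_n\le C_1\eps^n$;
\item[(b)] $\delta_na_n$ and $\delta_nb_n$ are integers, where $\delta_n$ is a positive integer;
\item[(c)] $\delta_n<C_2\Delta^n$;
\item[(d)] $r_n=\int_\gamma z(\bx)^n\omega(\bx)$, where $z\ge0$ is continuous and non-constant on a domain $\gamma\subset\mathbb R^m$, and $\omega$ is a positive form on $\gamma$;
\item[(e)] $\delta_n\mid\delta_{n+1}$.
\end{itemize}
The first three conditions force $\xi$ to be irrational when $\eps\Delta<1$. Zudilin \cite[Proposition~2]{Zu17} proved with Hankel determinants that, under all five, the inequality $\eps\Delta<4/\sqrt\Delta$ is also sufficient. This gains nothing once $\Delta\ge16$. Our first result is a gain that does not depend on $\Delta$.

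\begin{theorem}
\label{th1}
Assume \textup{(a)--(e)}. If $\eps\Delta<1.478$, then $\xi$ is irrational.
\end{theorem}

All we use from (d) is that $r_n=\int t^n\,\d\nu(t)$ for a finite positive measure $\nu=z_*\omega$ on $[0,\infty)$ with infinite support. By (a), the largest point $\eps_0$ of the support is at most $\eps$. Define the \emph{order} of the sequence $r_n$ as the least $k$ for which a relation
\begin{equation}
P_k(n)r_{n+k}+\dots+P_1(n)r_{n+1}+P_0(n)r_n=0
\label{eq:rec}
\end{equation}
holds for all large $n$, with real polynomials $P_j$ not all zero. The order is infinite if there is no such relation. The coefficient of the highest power of $n$ in $\sum_jP_j(n)w^j$ is the \emph{characteristic polynomial}; it vanishes at $w=\eps_0$, because $r_{n+1}/r_n\to\eps_0$. We obtain the exact constant under one more condition:
\begin{itemize}
\item[(f)] if the order is $2$ and the characteristic polynomial has a root $\eps_1\in(0,\eps_0)$, then $\nu$ has a $C^\infty$ density in a neighbourhood of $\eps_1$.
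\end{itemize}
This holds whenever $\nu$ has a smooth density on $(0,\eps_0)$. It also holds whenever the order differs from $2$, and for recurrences of Ap\'ery's type, in which $r_n$ is the minimal solution.

\begin{theorem}
\label{th2}
Assume \textup{(a)--(f)}. If
$$
\eps\Delta<c_*:=\frac{e^{18/5}}{12\sqrt3}=1.7608\ldots,
$$
then $\xi$ is irrational. The statement is false for every constant larger than $c_*$.
\end{theorem}

The bound improves as the order grows.

\begin{theorem}
\label{th3}
Assume \textup{(a)--(e)}, and let the order be at least $k\ge2$. If $\eps\Delta<4(4k)^{-1/k}$, then $\xi$ is irrational. In particular, $\eps\Delta<4$ suffices for sequences of infinite order. There is no $\Delta>1$ for which this last constant $4$ can be increased.
\end{theorem}

The closest later work is that of Calegari, Dimitrov and Tang \cite[Theorem~2.5.1]{CDT}. Let $\delta_n$ be a product of least common multiples $\lcm(1,\dots,bn)$, and put $f=\sum r_nx^n$. Their holonomy bound, applied to a slit plane, gives the criterion $\eps\Delta<4\Delta^{-1/m}$ when $1,f,f',\dots,f^{(m-2)}$ are linearly independent over the rational functions. The case $m=2$ is Zudilin's criterion, and the sufficiency of $\eps\Delta<4$ for infinite order is, for such denominators, a consequence of their work. For each fixed $m$, however, this threshold falls below $1$ as $\Delta$ grows. Brown \cite{Br26} has extended Zudilin's method to integrals with several parameters; for one parameter he recovers the condition $\eps\Delta^{3/2}<4$. Recent applications of Hankel determinants, such as \cite{FLSZ}, use the arithmetic of particular constructions.

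We remove the dependence on $\Delta$ by multiplying $r_n$ by polynomials in $n$, where the Hankel method multiplies $f$ by polynomials in $x$. Each row of the resulting determinant involves only a bounded number of consecutive terms. This is carried out in Section~\ref{s:det} and covers all orders except $1$. Sequences of order $1$ are treated by counting primes in Section~\ref{s:hyp}, where $c_*$ appears. Section~\ref{s:three} refines the estimate for order $2$, and Section~\ref{s:opt} contains the examples that prove optimality. In Section~\ref{s:com} we improve Zudilin's inequality for small $\Delta$ as well, and discuss condition~(f), which we have not been able to remove from Theorem~\ref{th2}.

\section{An interpolation determinant}
\label{s:det}

Throughout Sections \ref{s:det}--\ref{s:three} we assume that (a)--(e) hold and that \emph{$\xi$ is rational}, and we look for lower bounds for
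$$
\eta=\log(\eps\Delta).
$$
After multiplying all $\delta_n$ by the denominator of $\xi$, we have $\delta_nr_j\in\mathbb Z$ for $j\le n$. Since the $r_n$ are rational, a relation \eqref{eq:rec} can be taken with rational coefficients.

The function
$$
g(s)=\int_{(0,\eps_0]}(t/\eps_0)^s\,\d\nu(t)
$$
is holomorphic and bounded for $\Re s>0$, and $r_n=\eps_0^ng(n)$ for $n\ge1$. The probability measures proportional to $t^x\d\nu(t)$ concentrate at $\eps_0$ as $x\to+\infty$, so that
\begin{equation}
g(x+\zeta)/g(x)\to1 \qquad\text{as}\quad x\to+\infty,
\label{eq:slow}
\end{equation}
uniformly for $\zeta$ in compact subsets of $\mathbb C$. We shall also use a consequence of the Blaschke condition: a holomorphic function of polynomial growth in a right half-plane is zero if it vanishes on a set of integers of positive lower density.

For $\kappa\in\{1,2\}$ and $x,y>0$ put
$$
L(x,y)=\kappa\log(x^{1/\kappa}+y^{1/\kappa}),
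\qquad
\Gamma(x,y)=L(x,y)-\log|x-y|=\log\frac{x^{1/\kappa}+y^{1/\kappa}}{|x^{1/\kappa}-y^{1/\kappa}|}.
$$
Thus $\Gamma$ is the Green function of the right half-plane if $\kappa=1$, and of the plane cut along the negative axis if $\kappa=2$. The integral $\int_0^1\Gamma(1,y)\,\d y$ equals $\log4$ and $2$, respectively.

\begin{prop}
\label{pr1}
Let the order be at least $k\ge2$. Suppose that for every $\tau>0$ there are $c,C>0$ such that $g$ continues holomorphically to the region $\Re s^{1/\kappa}\ge c$, with $|g(s)|\le Ce^{\tau|s|}$ there. \textup(For $\kappa=1$ this is automatic.\textup) Let $a>0$ and $I=[a,a+1]$. If
\begin{equation}
\eta+\frac1k\int_I\frac{\d y}{a+a^{1-1/\kappa}y^{1/\kappa}}<\int_0^1\Gamma(1,y)\,\d y,
\label{eq:mono}
\end{equation}
then
\begin{equation}
(2a+1)\eta\ge\Bigl(1-\frac1k\Bigr)\iint_{I^2}\Gamma(x,y)\,\d x\,\d y-\frac{\log k}k.
\label{eq:main}
\end{equation}
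\end{prop}

The proof combines the binomial polynomials of P\'olya's theory of integer-valued functions (see \cite{Wa20}) with an interpolation determinant in the manner of Laurent \cite{La91}. The rows are selected by a filtration, as in Bost's slope method \cite{Bo01}. Auxiliary polynomials in the index $n$ are also used, for a different purpose, by Bell, Nguyen and Zannier \cite{BNZ}.

\begin{proof}
Let $K$ be large, $N=kK$ and $A=\lceil aN\rceil$. Put $g_j(s)=\eps_0^jg(s+j)$ for $0\le j<k$, and $\Lambda_n=\delta_{n+k}\eps_0^n$. Then $\Lambda_ng_j(n)\in\mathbb Z$ and $\Lambda_n=O(e^{\eta n})$. Write $\mathcal G$ for the double integral in \eqref{eq:main}, so that $\iint_{I^2}L=\mathcal G-\frac32$.

By the assumption on the order, the functions $\binom sig_j(s)$ with $0\le i<K$ and $0\le j<k$ span a real space $V$ of dimension $N$, and no nonzero element of $V$ vanishes at all integers $n\ge A$. Let $V_n$ consist of the elements that vanish at the integers of $[A,n)$. The dimension drops by at most one from $V_n$ to $V_{n+1}$; let $n_1<\dots<n_N$ be the integers $n\ge A$ at which it does drop. The determinant $D$ of the values of the $N$ functions at these $N$ points is nonzero, and therefore
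\begin{equation}
|D|\,\Lambda_{n_1}\dotsb\Lambda_{n_N}\ge1.
\label{eq:int}
\end{equation}

\emph{A change of basis.} Write $u=s^{1/\kappa}$, and put $x_i=A+ki$ and $u_i=x_i^{1/\kappa}$ for $0\le i<K$. Define $Q(s)=\prod_i(u+u_i)^\kappa$ and
$$
p_i(s)=\prod_{h<i}(s-x_h)\times
\begin{cases}
\prod_{h>i}(x_h+s) &\text{if $\kappa=1$},\\
\prod_{h>i}(u_h+u)^2+\prod_{h>i}(u_h-u)^2 &\text{if $\kappa=2$}.
\end{cases}
$$
The $p_i$ are polynomials in $s$ of degree less than $K$, and $|p_i|\le2|Q|$ for $\Re u\ge0$. The matrix $(p_i(x_h))$ is triangular, with
$$
p_i(x_i)\ge\prod_{h<i}(x_i-x_h)\prod_{h>i}e^{L(x_i,x_h)}.
$$
Dividing its determinant by the Vandermonde determinant of the $x_h$, we see that the determinant of the $p_i$ with respect to the basis $\binom si$ has absolute value at least $\prod_{i<K}i!\,\prod_{i<h}e^{L(x_i,x_h)}$. Let $D'$ be the determinant of the values of the functions $p_ig_j$ at $n_1,\dots,n_N$. Since $\sum_{i<K}\log i!=\frac12K^2\log K-\frac34K^2+o(K^2)$, inequality \eqref{eq:int} gives
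\begin{equation}
\log\bigl(|D'|\,\Lambda_{n_1}\dotsb\Lambda_{n_N}\bigr)\ge NK\log N+\frac{N^2}{2k}(\mathcal G-\log k-3)+o(N^2).
\label{eq:low}
\end{equation}

\emph{The upper bound.} Declare the basis $p_ig_j$ of $V$ orthonormal, and choose another orthonormal basis with $\Phi_l\in V_{n_l}$ for $1\le l\le N$. Then $|D'|=\prod_l|\Phi_l(n_l)|$. Fix a large $T$ and then a small $\tau$. In the region $\Re u\ge c$, which is stable under $s\mapsto s+1$, we have $|\Phi_l(s)|\le C'N|Q(s)|e^{\tau|s|}$ with $C'$ independent of $N$ and $l$. For $n=n_l$, apply the maximum principle to
$$
\frac{\Phi_l(u^\kappa)}{Q(u^\kappa)}\prod_{A\le h<n}\frac{u+h^{1/\kappa}}{u-h^{1/\kappa}}
\qquad\text{on}\quad \Re u\ge c,\quad |u|\le Tn^{1/\kappa}.
$$
Once $A^{1/\kappa}\ge Tc$, each factor of the product has modulus at most $(T+1)/(T-1)$ on the boundary. Hence
$$
|\Phi_l(n)|\le C'NQ(n)\,e^{\tau T^\kappa n}\Bigl(\frac{T+1}{T-1}\Bigr)^n\exp\Bigl(-\sum_{A\le h<n}\Gamma(n,h)\Bigr).
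$$
The last sum and the sum $\log Q(n)=\sum_iL(n,x_i)$ have monotone terms, and replacing them by integrals costs $O(\log n)$. As $n\ge aN$, it follows that for any $\tau'>0$, all large $N$ and all $l$,
\begin{equation}
\log|\Lambda_{n_l}\Phi_l(n_l)|\le K\log N+N\psi(n_l/N)+\tau'n_l,
\label{eq:row}
\end{equation}
where
$$
\psi(t)=\eta t-\int_a^t\Gamma(t,y)\,\d y+\frac1k\int_IL(t,y)\,\d y.
$$

The first integral here equals $t\int_{a/t}^1\Gamma(1,y)\,\d y$. Since $\Gamma(1,y)$ increases on $(0,1)$, its derivative satisfies
$$
\int_{a/t}^1\Gamma(1,y)\,\d y+\frac at\,\Gamma\Bigl(1,\frac at\Bigr)\ge\int_0^1\Gamma(1,y)\,\d y.
$$
Moreover, $\partial L/\partial t=1/(t+t^{1-1/\kappa}y^{1/\kappa})$ decreases in $t$. By \eqref{eq:mono}, the function $\psi(t)+\tau't$ is therefore decreasing on $[a,\infty)$ when $\tau'$ is small, and we may replace $n_l$ by $A+l-1$ on the right of \eqref{eq:row}. Summing over $l$ and letting $\tau'\to0$, we bound the left-hand side of \eqref{eq:low} from above by $NK\log N+N^2\int_I\psi+o(N^2)$. Consequently,
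$$
\Bigl(a+\frac12\Bigr)\eta-\frac{\mathcal G}2+\frac1k\Bigl(\mathcal G-\frac32\Bigr)=\int_I\psi(t)\,\d t\ge\frac{\mathcal G-\log k-3}{2k},
$$
which is \eqref{eq:main}.
\end{proof}

Take $\kappa=1$ and $b=2a$. Condition \eqref{eq:mono} becomes $\eta+\frac1k\log(1+1/b)<\log4$, and the double integral equals
\begin{equation}
G(b)=\tfrac12(b+2)^2\log(b+2)-(b+1)^2\log(b+1)+\tfrac12b^2\log b.
\label{eq:G}
\end{equation}
For $b=2/5$ we have $G(b)=1.78856\ldots$, and \eqref{eq:mono} holds for all $k\ge2$ if $\eta\le0.6$. The cases $k=2$ and $k=3$ give
\begin{equation}
\eta>0.391 \quad\text{if the order is at least $2$},
\qquad
\eta>0.59 \quad\text{if it is at least $3$}.
\label{eq:23}
\end{equation}

\begin{proof}[Proof of the criterion in Theorem~\textup{\ref{th3}}]
Suppose that $\xi$ is rational and $\eta<\log4-\frac1k\log(4k)$. Then \eqref{eq:mono} holds with $b=1/(3k)$. We have $G(0)=G'(0)=\log4$, and $G''(b)=\log\frac{b(b+2)}{(b+1)^2}\ge\log b$ for $0<b\le\frac12$. Therefore
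$$
G(b)\ge(1+b)\log4-b^2\bigl(\tfrac12\log(3k)+\tfrac34\bigr)\ge(1+b)\log4-b\,\frac{\log k}k,
$$
because $\frac16\log(3k)+\frac14\le\log k$ for $k\ge2$. Now \eqref{eq:main} yields $\eta\ge(1-\frac1k)\log4-\frac1k\log k$, a contradiction.
\end{proof}

\section{Hypergeometric sequences}
\label{s:hyp}

\begin{prop}
\label{pr2}
If the order is $1$, then $\eta\ge\log c_*=0.56578\ldots$\,.
\end{prop}

We need the following theorem of Galochkin \cite{Ga81}, of which another proof is given in \cite{Ri22}. Suppose that no parameter of a series ${}_{m+1}F_m$ is an integer $\le0$ and that no upper parameter equals a lower one. If the series is a $G$-function, then its irrational parameters can be grouped into pairs, each consisting of an upper parameter $\alpha$ and a lower parameter $\beta$ with $\alpha-\beta$ a positive integer. The step functions used below are those of the integrality criteria of Landau and Christol \cite{Ch87}.

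\begin{proof}
For large $n$ the quotient $r_{n+1}/r_n$ is given by an element of $\mathbb Q(n)$ with limit $\eps_0$, so $\eps_0\in\mathbb Q$. For large $n_0$ the series $\sum_nr_{n_0+n}(x/\eps_0)^n/r_{n_0}$ is thus a hypergeometric series as above, and it is a $G$-function by (a)--(c) and (e). Each irrational pair contributes a polynomial $(\alpha)_n/(\beta)_n$. Shifting the other parameters by integers, we obtain
$$
r_n=R(n)\,\eps_0^n\prod_{i=1}^m\frac{(\alpha_i)_n}{(\beta_i)_n}\qquad\text{for large $n$},
$$
where $m\ge0$, the $\alpha_i$ and $\beta_j$ are rational numbers in $(0,1]$ with $\alpha_i\ne\beta_j$, and $R\in\mathbb Q(n)$ has only rational poles. We estimate the positive integer $\delta_nr_n=O(e^{\eta n})$ from below by means of
\begin{equation}
v_p(\delta_nr_n)\ge v_p(r_n)-\min_{j\le n}v_p(r_j).
\label{eq:val}
\end{equation}

If $m=0$, then $R(n)=g(n)$ is bounded and strictly decreasing, so $R$ has a pole. Every large prime $p$ then divides the denominator of some $r_j$ with $j\le p+O(1)$. The large primes that divide the denominator of $r_n$ itself have product $n^{O(1)}$. Hence $\eta\ge1$ by the prime number theorem.

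Let now $m\ge1$, and let $q$ be a common denominator of the parameters. Denote by $\langle x\rangle$ the representative of $x$ modulo $1$ in $(0,1]$. For $u\in(\mathbb Z/q\mathbb Z)^\times$ put
$$
\phi_u(x)=\sum_{i=1}^m\bigl(\lfloor x-\langle u\beta_i\rangle\rfloor-\lfloor x-\langle u\alpha_i\rangle\rfloor\bigr),
\qquad
\phi_u^*(x)=\max_{0\le y\le x}\phi_u(y).
$$
The function $\phi_u$ has period $1$ and jumps at every $\langle u\alpha_i\rangle$ and $\langle u\beta_i\rangle$. If $up\equiv1\pmod q$, the factors of $(\alpha_i)_j$ divisible by $p$ are the numbers $p(h+\langle u\alpha_i\rangle)\le j$ with $h=0,1,\dots$, and likewise for $\beta_i$. So $v_p(r_j)=v_p(R(j))-\phi_u(j/p)$ when $j$ is large and $p^2>qj$.

Let $n/p$ lie in a fixed compact subinterval of $(0,\infty)$ that contains no jump of $\phi_u$. The value $\phi_u^*(n/p)$ is taken by $\phi_u(j/p)$ on a run of $\gg p$ consecutive integers $j\le n$, and $v_p(R(j))=0$ outside $O(1)$ residue classes modulo $p$. Also $v_p(R(n))=0$ for all but $O(1)$ of the primes in question. For the remaining primes, \eqref{eq:val} gives $v_p(\delta_nr_n)\ge\phi_u^*(n/p)-\phi_u(n/p)$. The prime number theorem for arithmetic progressions now implies that
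\begin{equation}
\eta\ge\frac1{\varphi(q)}\sum_uJ_u,
\qquad\text{where}\quad
J_u=\int_0^\infty\bigl(\phi_u^*(x)-\phi_u(x)\bigr)\frac{\d x}{x^2}.
\label{eq:J}
\end{equation}

Put $H(t)=\sum_{h\ge1}\bigl(\frac1h-\frac1{h+t}\bigr)$. We claim that
\begin{equation}
J_u+J_{-u}\ge H(t)+H(1-t)\qquad\text{for every jump $t\in(0,1)$ of $\phi_u$}.
\label{eq:pair}
\end{equation}
Choose a non-integer level between the two one-sided limits of $\phi_u$ at $t$, and let $X$ and $Y$ be the subsets of $(0,1)$ on which $\phi_u$ is below and above this level. Both sets have points arbitrarily near $t$. The sum $\phi_{-u}(1-x)+\phi_u(x)$ is constant away from the jumps, as one sees by comparing the jumps of its two terms. Therefore, with finitely many exceptions,
\begin{itemize}
\item if $x\in X$, then $\phi_u^*-\phi_u\ge1$ at $h+x$ for all $h\ge1$, and also for $h=0$ when $x>t$;
\item if $x\in Y$, then $\phi_{-u}^*-\phi_{-u}\ge1$ at $h+1-x$ for all $h\ge1$, and also for $h=0$ when $x<t$.
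\end{itemize}
These points contribute to $J_u+J_{-u}$ a density at least $H'(x)=\sum_{h\ge1}(h+x)^{-2}$ in the first case, and at least $H'(1-x)$ in the second. When $h=0$ is included, the density is at least $\zeta(2)$, which exceeds both values. So it is at least $H'(x)$ for $x<t$ and at least $H'(1-x)$ for $x>t$. Integration gives \eqref{eq:pair}.

One of $\alpha_1,\beta_1$ has exact denominator $d\ge2$. Using its jump in \eqref{eq:pair} and averaging over $u$, we find
$$
\eta\ge h_d:=\frac1{\varphi(d)}\sum_{\substack{1\le j\le d\\(j,d)=1}}H(j/d).
$$
It remains to minimize $h_d$. Gauss's multiplication formula and the Euler--Maclaurin formula give
$$
\sum_{j=1}^kH(j/k)=k\Bigl(1+\frac12+\dots+\frac1k-\log k\Bigr)=\gamma_0k+\frac12-\frac1{12k}+\frac{\vartheta_k}{120k^3},
$$
where $\gamma_0=0.57721\ldots$ is Euler's constant and $0<\vartheta_k<1$. By M\"obius inversion, the first equality yields $h_6=\frac{18}5-\log(12\sqrt3)=\log c_*$, and the second yields
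$$
h_d\ge\gamma_0-\frac{\prod_{p\mid d}(1-p)}{12d\,\varphi(d)}-\frac{\zeta(3)}{120\,\varphi(d)}.
$$
If $d$ is a prime power, the product is negative and $h_d\ge\gamma_0-\zeta(3)/120>0.567$. Every other $d\ne6$ satisfies $d\ge10$ and $\varphi(d)\ge4$. As the product is at most $\varphi(d)$, we then have $h_d\ge\gamma_0-1/120-\zeta(3)/480>0.566$. The minimum is thus $h_6$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
The order is not $0$, since $r_n>0$. If $\xi$ is rational, Proposition~\ref{pr2} and \eqref{eq:23} give $\eta>0.391>\log1.478$.
\end{proof}

\section{Three-term recurrences}
\label{s:three}

Only order $2$ now stands between us and the constant $c_*$. Here the recurrence provides information on $g$ beyond the right half-plane. We use it either through Proposition~\ref{pr1} with $\kappa=2$, or through the following lemma on $\rho(s)=g(s+1)/g(s)$.

\begin{lemma}
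\label{lem}
Let the order be at least $2$. Suppose that
\begin{equation}
\rho(n)=1+\int\frac{\d\lambda(s)}{n-s}\qquad\text{for all large integers $n$},
\label{eq:Cauchy}
\end{equation}
where $\lambda$ is a complex measure whose support is at distance at least $1$ from all large integers, and $\int e^{\ell|s|}\,|\d\lambda(s)|<\infty$ for some $\ell>0$. Then $\eta\ge\frac12\log(e\ell/8)$. If $\Re s$ is bounded above on the support, then $\eta\ge\frac12\log(e\ell/2)$.
\end{lemma}

\begin{proof}
Fix a large integer $A$. For $N=2K$, let $D_K$ be the determinant with rows indexed by $A\le n<A+N$ and with columns $\binom ni$ and $\binom ni\rho(n)$, $0\le i<K$.

We first show, following Kronecker's argument for Hankel determinants, that $D_K\ne0$ infinitely often. Otherwise, for every large $K$ there are polynomials $U_K$ and $V_K\ne0$ of degree less than $K$ such that $U_K+V_K\rho$ vanishes at these $2K$ integers. The polynomial $U_KV_{K+1}-U_{K+1}V_K$ has $2K$ zeros and degree less than $2K$, so $U_K/V_K$ is a fixed reduced fraction $U/V$. Then $U(s)g(s)+V(s)g(s+1)$ vanishes at $K$ or more of the $2K$ integers, for every large $K$. It must vanish identically, which contradicts the assumption on the order.

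Multiplying row $n$ by $\delta_{n+1}r_n$ and the last $K$ columns by $\eps_0$ produces an integer matrix. Hence
\begin{equation}
\log|D_K|\ge-\tfrac12\eta N^2+O(N)\qquad\text{whenever $D_K\ne0$}.
\label{eq:DK}
\end{equation}
On the other hand, $n^i\rho(n)$ differs from $\int s^i(n-s)^{-1}\d\lambda(s)$ by a polynomial in $n$ of degree at most $i$. Put $\Pi(s)=\prod_{A\le n<A+N}(n-s)$. The determinant with columns $n^i$ and $(n-s_i)^{-1}$, $0\le i<K$, equals
$$
\pm\prod_{n<N}n!\cdot\prod_{i<j}(s_j-s_i)\Big/\prod_i\Pi(s_i).
$$
Integrating against $\prod_is_i^i\,\d\lambda(s_i)$, we get
$$
|D_K|=\frac{\prod_{n<N}n!}{\prod_{i<K}i!^2}\,\biggl|\det_{0\le i,j<K}\int\frac{s^{i+j}\,\d\lambda(s)}{\Pi(s)}\biggr|.
$$
Let $M$ be the infimum of $|\Pi|$ on the support. The $(i,j)$ entry is $O\bigl(M^{-1}(i+j)!\,\ell^{-i-j}\bigr)$, and $(i+j)!\le2^{i+j}i!\,j!$. Therefore
$$
\log|D_K|\le\tfrac12N^2\log N-\tfrac34N^2-K\log M+K^2\log(2/\ell)+o(N^2).
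$$
If $\Re s$ is bounded above on the support and $A$ is large, then $M\ge N!$. In general $|n-s|\ge\max(1,|n-\Re s|)$, which gives $M\ge\min_jj!\,(N-2-j)!\ge2^{-N}(N-2)!$. Comparison with \eqref{eq:DK} proves the two assertions.
\end{proof}

\begin{prop}
\label{pr3}
If the order is $2$ and \textup{(f)} holds, then $\eta\ge0.6$.
\end{prop}

\begin{proof}
The recurrence extends from the integers to the identity $\sum_{j=0}^2\eps_0^jP_j(s)g(s+j)=0$ for $\Re s>0$. Its characteristic roots are $1$ and a real number $\theta$, where we put $\theta=\infty$ if the characteristic polynomial has degree $1$.

\emph{The case $1\le|\theta|\le\infty$.} The vector $v(s)=(g(s),g(s+1))$ satisfies $v(s)=\mathcal A(s)v(s+1)$, where $\mathcal A(s)$ is a rational matrix whose limit at infinity has eigenvalues $1$ and $1/\theta$. Given $\tau>0$, choose a norm and a number $c$ such that $\|\mathcal A(s)\|\le e^\tau$ for $|s|\ge c^2$. The region $\Re\sqrt s\ge c$ lies in $|s|\ge c^2$ and is stable under $s\mapsto s+1$. So the recurrence continues $g$ to this region, with $g(s)=O(e^{\tau|s|})$.

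Suppose $\eta<0.6$ and apply Proposition~\ref{pr1} with $\kappa=k=2$ and $a=1/5$. The left-hand side of \eqref{eq:mono} is less than $0.6+1.25<2$. From $\sqrt x+\sqrt y\ge2(xy)^{1/4}$ we obtain
$$
\iint_{I^2}\Gamma\ge\log4+\int_I\log y\,\d y+\frac32>2.42.
$$
Then \eqref{eq:main} gives $\eta>(2.42-\log2)/2.8>0.6$, a contradiction.

\emph{A comparison function for $|\theta|<1$.} From now on we have
$$
g(s+2)=\alpha(s)g(s+1)-\beta(s)g(s),
$$
with rational functions satisfying $\alpha(\infty)=1+\theta$ and $\beta(\infty)=\theta$. As in Birkhoff's theory \cite{Bi11}, we compare $\rho$ with a solution coming from $-\infty$. Put $M_s(w)=\alpha(s)-\beta(s)/w$, so that $M_\infty(1)=1$ and $M_\infty'(1)=\theta$. Fix $q$ with $|\theta|<q<1$. For a small closed disc about $1$ and a large $R$, every $M_s$ with $|s|\ge R-1$ maps the disc into itself with Lipschitz constant $q$. Let $S$ be the half-strip $\Re s>-R$, $|\Im s|<R$. Outside $S$ the limit
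$$
\tilde\rho(s)=\lim_{j\to\infty}M_{s-1}\circ M_{s-2}\circ\dots\circ M_{s-j}(1)
$$
exists uniformly. It is holomorphic, commutes with complex conjugation, and satisfies $\tilde\rho(s)=M_{s-1}(\tilde\rho(s-1))$. As $\theta\ne1$, there is a real $\sigma_1$ such that $w(s)=1+\sigma_1/s$ satisfies $M_s(w(s))-w(s+1)=O(s^{-2})$. After enlarging $R$ if necessary, contraction gives
$$
\tilde\rho(s)-w(s)=O\Bigl(\sum_{j\ge1}q^j|s-j|^{-2}\Bigr)=O(|s|^{-2}).
$$
Write $s=x+iy$. On the quadrant $\mathcal Q=\{x\ge1,\ y\ge R\}$, the function $W(s)=g(s+1)-\tilde\rho(s)g(s)$ is bounded, and
\begin{equation}
W(s+1)=\frac{\beta(s)}{\tilde\rho(s)}\,W(s).
\label{eq:W}
\end{equation}
Note that $\rho-\tilde\rho=W/g$. By \eqref{eq:slow}, on the closure of $S$ we have $\rho(s)\to1$ and $|g(s)|=e^{o(x)}$ as $x\to+\infty$.

\emph{The case $\theta=0$.} Take a large $c$. Define a function to be $\tilde\rho$ outside $S$, to be $\rho$ on $S\cap\{x>c\}$, and to be $1$ on the remaining rectangle. It is holomorphic on each piece and tends to $1$ at infinity. By \eqref{eq:W} and symmetry, its jump across the lines $y=\pm R$ decays faster than any exponential. Cauchy's formula gives \eqref{eq:Cauchy}, with $2\pi i\,\d\lambda$ equal up to sign to the jump times $\d s$. Lemma~\ref{lem} then applies with every $\ell$, so this case does not occur.

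\emph{The case $0<|\theta|<1$.} We may assume that $\beta(s)\ne0$ for $|s|\ge R$. Put $f_1=\tilde\rho$ and $f_2=\beta/(\theta\tilde\rho)$, so that $f_j(s)=1+\sigma_j/s+O(s^{-2})$ with real $\sigma_j$. The products
$$
E_j(s)=s^{\sigma_j}\prod_{h\ge0}\frac{(1+1/(s+h))^{\sigma_j}}{f_j(s+h)}
$$
converge for $y\ge R$. There they satisfy $E_j(s+1)=f_j(s)E_j(s)$ and $|E_j(s)|\asymp|s|^{\sigma_j}$, and $E_j(s)\sim s^{\sigma_j}$ as $s\to\infty$ in $\mathcal Q$. Define $\theta^s$ by taking $\Im\log\theta\in\{0,\pi\}$. By \eqref{eq:W}, the quotient $W/(\theta^sE_2)$ has period $1$, and it is $y^{O(1)}e^{\pi y}$ at most. As a function of $e^{2\pi is}$ it therefore has a removable singularity at $0$, that is,
\begin{equation}
W(s)=\theta^sE_2(s)\bigl(c_2+O(e^{-2\pi y})\bigr)\qquad\text{on $\mathcal Q$}
\label{eq:W2}
\end{equation}
for a constant $c_2$. The increment of $g/E_1$ from $s$ to $s+1$ is $W(s)/E_1(s+1)$. Summing these increments, we get
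\begin{equation}
\frac{g(s)}{E_1(s)}=c_1-\sum_{h\ge0}\frac{W(s+h)}{E_1(s+h+1)},
\qquad
c_1=\lim_{h\to\infty}\frac{g(s+h)}{E_1(s+h)}.
\label{eq:gE}
\end{equation}
By \eqref{eq:slow}, $c_1=\lim g(h)h^{-\sigma_1}$ is independent of $s$. It is nonzero, for otherwise $g(s+h)$ would decay exponentially in $h$, contrary to \eqref{eq:slow}.

We claim that $c_2=0$ if $\theta>0$; this is the only use of (f). Suppose that $\theta>0$ and $c_2\ne0$. By \eqref{eq:W2} and \eqref{eq:gE},
$$
g(s)=c_1E_1(s)-\frac{c_2+o(1)}{1-\theta}\,\theta^ss^{\sigma_2}\qquad\text{as}\quad y\to+\infty,
$$
uniformly for $1\le x\le3$. Take a positive integer $m>\sigma_1-\sigma_2$. Apply Cauchy's estimates to $E_1$ on a disc of radius $y/2$, and to the error term on a disc of radius $1$. This gives
$$
g^{(m)}(2+iy)\sim c_3\,\theta^{iy}y^{\sigma_2},\qquad c_3\ne0.
$$
The left-hand side is the Fourier transform $\int e^{iyv}\,\d\nu_m(v)$ of the finite measure $\nu_m=v^me^{2v}\nu$, written in the variable $v=\log(t/\eps_0)$. Let $\chi(v)=\int\hat\chi(\zeta)e^{i\zeta v}\,\d\zeta$ be a smooth function supported near $\log\theta$, with $\chi(\log\theta)=1$. Since $\hat\chi$ decreases rapidly and $g^{(m)}(2+iy)$ is bounded,
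$$
\int\chi(v)e^{iyv}\,\d\nu_m(v)=\int\hat\chi(\zeta)\,g^{(m)}(2+iy+i\zeta)\,\d\zeta\sim c_3\,\theta^{iy}y^{\sigma_2}.
$$
But (f), with $\eps_1=\theta\eps_0$, shows that the first integral decays faster than any power of $y$. This proves the claim.

Thus either $\theta<0$ or $c_2=0$. In both cases \eqref{eq:W2} gives $|W(s)|\le|s|^{O(1)}|\theta|^xe^{-\pi y}$, and then \eqref{eq:gE} gives $g(s)\sim c_1s^{\sigma_1}$ as $s\to\infty$ in $\mathcal Q$. Together with symmetry and \eqref{eq:slow}, this shows that for large $c$ the function $\rho$ is holomorphic on $x\ge c$ and tends to $1$ at infinity there. Define a function to be $\rho$ for $x>c$, to be $\tilde\rho$ for $x<c$ outside $S$, and to be $1$ on the remaining rectangle. Its jump across the line $x=c$ is at most $|y|^{O(1)}e^{-\pi|y|}$ for large $|y|$. Cauchy's formula gives \eqref{eq:Cauchy}, and the second assertion of Lemma~\ref{lem} applies with $\ell=3$. Hence $\eta\ge\frac12\log(3e/2)>0.7$.
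\end{proof}

\begin{proof}[Proof of the criterion in Theorem~\textup{\ref{th2}}]
If $\xi$ is rational, then $\eta\ge\log c_*$ by Proposition~\ref{pr2} for order $1$, by Proposition~\ref{pr3} for order $2$, and by \eqref{eq:23} for all higher orders.
\end{proof}

\section{Optimality of the constants}
\label{s:opt}

In the two examples below the moments $r_n$ are rational, and we take $\xi=1$, $a_n=r_n$, $b_n=0$ and $\gamma=(0,1)$.

\begin{proof}[Proof of optimality in Theorem~\textup{\ref{th2}}]
Consider
$$
r_n=\int_0^1\Bigl(\frac{1-x^6}{36}\Bigr)^n\d x
=\frac1{36^n}\sum_{j=0}^n\binom nj\frac{(-1)^j}{6j+1}
=\frac{n!}{6^n\cdot7\cdot13\dotsb(6n+1)},
$$
and let $\delta_n$ be the least common denominator of $r_0,\dots,r_n$. The order is $1$, so (f) holds, and we may take $\eps=1/36$. By the product formula, the part of $\delta_n$ composed of the primes $2$ and $3$ is $3^{n/2}n^{O(1)}$. By the sum formula, the rest of $\delta_n$ divides $\lcm(1,7,\dots,6n+1)$. A prime $p\equiv1\pmod6$ divides this number when $p\le6n+1$, and a prime $p\equiv5\pmod6$ does so when $5p\le6n+1$. Its logarithm is therefore $\frac12(6+\frac65)n+o(n)=\frac{18}5n+o(n)$. Any $\Delta>\sqrt3\,e^{18/5}$ is admissible, and so $\eps\Delta$ can be any number larger than $c_*$.
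\end{proof}

\begin{proof}[Proof of optimality in Theorem~\textup{\ref{th3}}]
Let $\Delta>1$ and $\eps\Delta>4$. Take $z(x)=\eps x$ and $\delta_n=M\,2^{\lceil n\log_2\Delta\rceil}$ with a large integer $M$. We look for $\omega=\bigl(1+\sum_{n\ge0}c_nL_n(x)\bigr)\d x$, where $L_n$ are the Legendre polynomials on $[0,1]$, normalized by $L_n(1)=\max|L_n|=1$. The moment $r_n$ depends only on $c_0,\dots,c_n$, and the coefficient of $c_n$ in it is
$$
\frac{\eps^nn!^2}{(2n+1)!}\ge\frac{(\eps/4)^n}{2n+1}.
$$
At each step there are thus at least two values of $c_n$ with $\delta_nr_n\in\mathbb Z$ and $|c_n|\le M^{-1}(2n+1)(4/(\eps\Delta))^n$. For large $M$ all the resulting forms $\omega$ are positive. We obtain uncountably many rational sequences satisfying (a)--(e), and only countably many rational sequences have finite order.
\end{proof}

\section{Commentary}
\label{s:com}

Theorem~\ref{th1} is stronger than Zudilin's criterion for $\Delta>7.33$, and the bound of Theorem~\ref{th2} exceeds his for $\Delta>5.17$. For smaller $\Delta$ one can gain by shifting his Hankel determinant. The shift is the device of Nair and Chudnovsky in the Gelfond--Schnirelman method; see \cite{Pr05}.

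\begin{prop}
\label{pr4}
Assume \textup{(a)--(e)}, and let $G$ be given by \eqref{eq:G}. If $(1+b)\log(\eps\Delta)+\frac12\log\Delta<G(b)$ for some $b\ge0$, then $\xi$ is irrational.
\end{prop}

\begin{proof}
Put $A=\lfloor bn\rfloor$. Expansion in Legendre polynomials shows that $\max_{[0,1]}|Q|\le(\deg Q+1)^2\int_0^1|Q|$ for every polynomial $Q$. Take $Q=x^AP(x)^2$ with $\deg P<n$. It follows that the positive definite form with matrix $(r_{A+i+j}\,\eps^{-A-i-j})_{i,j<n}$ is at most $r_0(A+2n)^2$ times the form with matrix $(1/(A+i+j+1))_{i,j<n}$. Cauchy's evaluation of the latter determinant gives
$$
\log\det_{0\le i,j<n}(r_{A+i+j})\le\bigl((1+b)\log\eps-G(b)+o(1)\bigr)n^2.
$$
If $\xi$ is rational, clearing denominators row by row shows that the left-hand side is at least $-\bigl((b+\frac32)\log\Delta+o(1)\bigr)n^2$. This contradicts the hypothesis.
\end{proof}

The case $b=0$ is the criterion $\eps\Delta^{3/2}<4$. On its boundary we have $\log(\eps\Delta)<\log4=G'(0)$ when $\Delta>1$, so a small $b>0$ improves it strictly for every $\Delta>1$. The choice $b=1$, for which $G(1)=2.171\ldots$, shows that Theorem~\ref{th2} holds without (f) when $\Delta\le7.9$.

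By Theorems \ref{th1} and \ref{th2}, the largest constant $c$ for which (a)--(e) and $\eps\Delta<c$ imply irrationality satisfies $1.478\le c\le c_*$. We expect that $c=c_*$, but have not proved it. A counterexample would have $\Delta>7.9$ and order exactly $2$, with a second characteristic root in $(0,\eps_0)$ at which $\nu$ is not smooth.

Excluding such a sequence requires further arithmetic input. For order $2$, Sections \ref{s:det} and~\ref{s:three} use only the heights of the quotients $r_{n+1}/r_n$. For the sequence
$$
\Bigl(\frac{5+\sqrt5}2\Bigr)^n+\Bigl(\frac{5-\sqrt5}2\Bigr)^n
$$
these heights are $O\bigl(((1+\sqrt5)/2)^n\bigr)$, and $(1+\sqrt5)/2<c_*$. Its measure has only two atoms, so it is not a counterexample, but the estimates of those sections apply to it without change.

\end{document}
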